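\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\oQ}{\overline{\mathbf Q}}
\newcommand{\uQ}{\underline{\mathbf Q}}
\newcommand{\oK}{\overline K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rc}{\mathrm c}
\newcommand{\rf}{\mathrm f}
\newcommand{\tf}{\textsc f}
\DeclareMathOperator{\sign}{sign}
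\DeclareMathOperator{\dist}{dist}

\title[Polymer chains with arbitrary charges]{Infinite volume limits\\ of polymer chains with arbitrary charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Giacomin and Zambotti described the infinite volume limits of a copolymer with adsorption whose charges are periodic. We remove the periodicity.
\\
-- For every deterministic sequence of charges satisfying one weak condition, which cannot be dropped, there are at most two extremal Gibbs measures of zero speed. The pinning model has an infinite volume limit for \emph{every} real sequence of pinning rewards.
\\
-- For stationary ergodic charges we obtain the classification into positive recurrent, null recurrent and transient limits. For integrable IID charges the limit exists almost surely in the whole phase diagram, critical points included.

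One feature of the periodic theory does not survive: we construct ergodic charges for which two null recurrent phases coexist.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a polymer near the interface between two solvents. Each monomer carries charges, which determine the solvent it prefers and the reward it gets at the interface. The infinite volume limit is the law of the initial portion of a very long chain. One would like to know whether this limit exists, whether it keeps returning to the interface, and whether it remembers how the far end of the chain is attached.

For periodic charges these questions were answered by Caravenna, Giacomin and Zambotti \cite{CGZ}, who singled out the disordered case, and especially its delocalized regime, as a challenge. Their proof rests on sharp asymptotics of the partition function. We show that such asymptotics are not needed. The decay of the return probabilities of the underlying walk already limits the number of phases, essentially regardless of the charges.

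\subsection{The model}
Under $\bP$, let $S$ be a random walk with $S_0=0$ and IID steps equal to $+1,-1,0$ with probabilities $p,p,1-2p$, where $p\in(0,1/2)$. We set $\sign(S_n)=+1,-1$ or $0$ according to whether the bond $(S_{n-1},S_n)$ is above, below or on the axis. The charges $\go$ consist of four real sequences, and the Hamiltonian is that of \cite{CGZ}:
\[
\cH_N(S):=\sum_{n=1}^N\Big(\sum_{i=\pm1}\go_n^{(i)}\ind_{\{\sign(S_n)=i\}}
+\go_n^{(0)}\ind_{\{S_n=0\}}+\widetilde\go_n^{(0)}\ind_{\{\sign(S_n)=0\}}-\go_n^{(+1)}\Big).
\]
The last term is only a normalization. The \emph{free} measure $\bP_N^\rf$ has density proportional to $\exp(\cH_N)$ with respect to $\bP$. We put
\[
\bP_N^{(y)}:=\bP_N^\rf(\,\cdot\,|\,S_N=y),\qquad \bP_N^\rc:=\bP_N^{(0)},\qquad
\bP_N^\pm:=\bP_N^\rf(\,\cdot\,|\pm S_N>0).
\]
The partition function of the \emph{constrained} measure $\bP^\rc_N$ is $Z_N:=\mathbf E[\exp(\cH_N);S_N=0]$, with $Z_0=1$. Convergence of measures always means convergence of finite dimensional marginals. The path space is compact, so limit points exist. We will use the quantities
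\begin{gather*}
\Sigma_n:=\sum_{k=1}^n\big(\go_k^{(-1)}-\go_k^{(+1)}\big),\qquad
\zeta_n:=\widetilde\go_n^{(0)}-\max\big(\go_n^{(+1)},\go_n^{(-1)}\big),\\
a^+(n):=Z_n,\qquad a^-(n):=Z_ne^{-\Sigma_n},\qquad G^\pm:=\sum_{n\ge0}a^\pm(n)\in[1,\infty].
\end{gather*}
Exchanging $\go^{(+1)}$ with $\go^{(-1)}$ and $S$ with $-S$ exchanges $a^+$ with $a^-$.

For periodic charges, \cite[Th.~1.3]{CGZ} states that $\bP_N^\rf$ and $\bP_N^\rc$ converge along each residue class modulo the period. The limit is a positive recurrent, null recurrent or transient Markov chain according to whether a Perron--Frobenius eigenvalue $\delta_\go$ is larger than, equal to or smaller than~$1$. In the two recurrent cases it depends neither on the residue class nor on the boundary condition. In the transient case it is a mixture of two extremal Gibbs measures \cite[\S6]{CGZ}.

\subsection{Gibbs measures and phases}
The weight of a path $s=(s_0,\dots,s_n)$ is $W_n(s):=\bP((S_0,\dots,S_n)=s)\exp(\cH_n(s))$. A probability $\bQ$ is a \emph{Gibbs measure} if there is a function $H$ such that
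\begin{equation}\label{eq:dlr}
\bQ\big((S_0,\dots,S_n)=s\big)=W_n(s)\,H(n,s_n)\qquad\text{for all $n$ and $s$}.
\end{equation}
This is the DLR equation. It makes $S$ a Markov chain, inhomogeneous in time. We call the chain \emph{irreducible} if it charges every finite path allowed by $\bP$, \emph{recurrent} if a.s.\ it has infinitely many zeros, and \emph{transient} if a.s.\ $|S_n|\to\infty$. A recurrent chain is \emph{positive} recurrent if $\frac1N\sum_{n\le N}\bQ(S_n=0)$ stays bounded away from~$0$, and \emph{null} recurrent if this average tends to~$0$.

Let $\cG$ be the set of Gibbs measures under which $S_n/n\to0$ a.s. A \emph{phase} is an extremal Gibbs measure that belongs to $\cG$.

For $\gs=\pm$ with $G^\gs<\infty$ we define a transient law $\bQ^\gs$ as follows. Choose $g$ with probability $a^\gs(g)/G^\gs$ and sample the path up to time $g$ from $\bP_g^\rc$. Then continue, on the side $\gs$, with the walk conditioned never to return to zero \cite{BD}.

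Our hypothesis is
\begin{equation}\tag{H}\label{H}
\text{$\zeta$ is bounded on some subset of $\N$ of positive upper density.}
\end{equation}
It puts no restriction on $\go^{(0)}$. It holds for all bounded charges, and a.s.\ for all stationary ergodic charges.

\begin{theorem}[\bf At most two phases]\label{th:two}
Assume \eqref{H}.
\begin{enumerate}
\item There are one or two phases, and $\cG$ is their convex hull. Every element of $\cG$ is the law of an irreducible Markov chain.
\item All limit points of $\bP_N^\rf$, $\bP_N^\rc$, $\bP_N^\pm$, and of $\bP_N^{(y_N)}$ with $y_N=o(N)$, belong to $\cG$.
\item The phases that are not recurrent are exactly the laws $\bQ^\gs$ with $G^\gs<\infty$. Every recurrent phase is a limit point of $\bP_N^\rc$.
\end{enumerate}
\end{theorem}

Without \eqref{H} there can be three phases (Remark~\ref{rem:three}). The remaining extremal Gibbs measures, those of nonzero speed, are listed in Proposition~\ref{pr:trans}.

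\subsection{From phases to infinite volume limits}
More can be said if the lower solvent is not much favored. Consider the condition
\begin{equation}\tag{H$'$}\label{Hp}
\begin{gathered}
m\mapsto|\zeta_m|+\sup_{0\le g<m\le d}(\Sigma_d-\Sigma_g)_+\ \text{ is bounded}\\
\text{on some subset of $\N$ of positive upper density.}
\end{gathered}
\end{equation}
Up to exchanging the solvents, it holds for all periodic charges.

\begin{theorem}[\bf Infinite volume limit]\label{th:lim}
Assume \eqref{Hp}.
\begin{enumerate}
\item If $G^+=\infty$, there is only one phase and it is recurrent.
\item If $G^+<\infty=G^-$, the only phase is $\bQ^+$.
\item If $G^+$ and $G^-$ are finite, the phases are $\bQ^+$ and $\bQ^-$.
\end{enumerate}
In the first two cases $\bP_N^\rf$ and $\bP_N^\rc$ converge to the unique phase. In the third case, if $\Sigma\equiv0$, they converge to $\frac12(\bQ^++\bQ^-)$.
\end{theorem}

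In particular, consider the pinning model $\cH_N=\sum_{n\le N}\go_n^{(0)}\ind_{\{S_n=0\}}$. For \emph{every} real sequence $\go^{(0)}$, the free and constrained measures converge to the same Markov chain. This chain is recurrent if $\sum_nZ_n=\infty$ and transient otherwise.

When two phases coexist, the free measure need not converge, as is already the case in \cite{CGZ}. The next result takes the place of convergence along residue classes.

\begin{theorem}[\bf Plus and minus boundary conditions]\label{th:pm}
Let the charges be bounded and set $r_N:=\bP_N^\rf(S_N>0)$. The phases can be labelled $\oQ$ and $\uQ$ (equal if there is only one) so that, along a set of integers $N$ of density one,
\[
\bP_N^+\to\oQ,\qquad \bP_N^-\to\uQ,\qquad \bP_N^\rf-r_N\oQ-(1-r_N)\uQ\to0 .
\]
If $\oQ\neq\uQ$, then $\oQ(\sign(S_N)=+1)$ and $\uQ(\sign(S_N)=-1)$ tend to $1$ along this set. If $G^+$ and $G^-$ are finite, then $r_N-G^+/(G^++e^{\Sigma_N}G^-)\to0$ along it.
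\end{theorem}

\subsection{Ergodic charges: localization and delocalization}\label{sec:introerg}
Now let $(\go_n)_{n\in\Z}$ be a stationary ergodic sequence of integrable vectors in $\mathbb R^4$, with law $\bbP$. By symmetry we assume $h:=\bbE[\go_1^{(+1)}-\go_1^{(-1)}]\ge0$. The free energy $\tf:=\lim_N\frac1N\log Z_N\ge0$ exists a.s.\ by Kingman's theorem.

We call the charges \emph{strictly delocalized} if, for some $\eps>0$, this limit is zero after the following change: add $\eps$ to $\go^{(0)}$ and, in case $\Sigma$ is unbounded, also to $\go^{(-1)}$.

\begin{theorem}[\bf Ergodic charges]\label{th:erg}
The following statements hold $\bbP$--a.s.
\begin{enumerate}
\item If $\tf>0$, there is only one phase. It is positive recurrent and it is the limit of $\bP_N^\rf$ and $\bP_N^\rc$.
\item If $\tf=0$, every recurrent phase is null recurrent. If moreover $h>0$ or $\Sigma\equiv0$, then $\bP_N^\rf$ and $\bP_N^\rc$ converge to the same limit, which is null recurrent if $G^+=\infty$ and transient if $G^+<\infty$.
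\item If the charges are bounded and strictly delocalized, then $G^+<\infty$ and every element of $\cG$ is transient.
\end{enumerate}
The case $\tf=h=0$, $\Sigma\not\equiv0$ is possible only if $\bbE|\Sigma_n|\le3\log n+O(1)$, and never occurs for IID charges. Hence for integrable IID charges $\bP_N^\rf$ and $\bP_N^\rc$ always converge a.s.\ to a common limit.
\end{theorem}

For periodic charges, $\tf>0$ means $\delta_\go>1$, while strict delocalization and $G^+<\infty$ both mean $\delta_\go<1$. So Theorems~\ref{th:lim} and~\ref{th:erg} contain \cite[Th.~1.3]{CGZ}, except for the convergence along residue classes when two transient phases coexist.

Let us compare with what is known for IID charges. In the localized regime, Gibbs measures were studied by Biskup and den Hollander \cite{BdH}, and the a.s.\ existence of the limit was proved by Giacomin and Toninelli \cite{GTloc}. The localized regime with correlated Gaussian charges is treated in \cite{GLZ}. In the interior of the delocalized regime, the density of contacts vanishes \cite{BdH} and their number is $O(\log N)$ \cite{GTdel,Mou,dHO}. For the pinning model in that region, with exponential moments, Mourrat \cite{Mou} proved that $\sum_nZ_n<\infty$.

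The closest result is due to Alexander and Zygouras \cite{AZ}. In Mourrat's setting they showed that the last contact of the free polymer is tight \emph{in $\bbP$--probability}, with an analogous statement in the constrained case. They also showed that at low temperature almost sure tightness can fail. By Theorem~\ref{th:erg} the weak limit exists almost surely all the same. The theorem also covers copolymers, dependent charges and critical points. We do not determine whether $G^+$ is finite at the critical point of a given disordered model.

\subsection{Non-uniqueness in the recurrent regime}
In the periodic case a recurrent limit is always unique. By Theorem~\ref{th:lim} this remains true under \eqref{H} whenever $\Sigma$ is bounded. It is natural to expect it for all ergodic charges, but this is false.

\begin{theorem}\label{th:ex}
There are integrable stationary ergodic charges, with $\tf=h=0$ and $\sup_n\bbE|\Sigma_n|<\infty$, for which a.s.\ there are two phases, both null recurrent, and $\bP_N^\rc$ does not converge.
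\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:gibbs} describes Gibbs measures through their contact set, as in \cite{CGZ}, and identifies the non recurrent ones by the classical Martin boundary method. Section~\ref{sec:ineq} contains the main new tool, an inequality for exchanging the endpoints of two excursions. In Section~\ref{sec:lim} we deduce that two phases cannot lie on the same side of the interface for a positive fraction of the time, and we prove Theorems~\ref{th:two}--\ref{th:pm}. Theorems~\ref{th:erg} and~\ref{th:ex} are proved in Sections~\ref{sec:erg} and~\ref{sec:ex}. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such factors.

\section{Gibbs measures: contact set and excursions}\label{sec:gibbs}

In this section the charges are arbitrary. Let $\cF_n:=\gs(S_k:k\le n)$ and $\cT_n:=\gs(S_k:k\ge n)$. We use three standard facts, see \cite[Ch.~7]{Geo} and \cite{Dyn}. A Gibbs measure is extremal if and only if it is trivial on $\bigcap_n\cT_n$. Distinct extremal Gibbs measures are mutually singular. Every Gibbs measure is a mixture of extremal ones.

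Under a Gibbs measure $\bQ$, the law of $(S_0,\dots,S_N)$ given $\cT_N$ is its law under $\bP_N^{(S_N)}$. If $\bQ$ is extremal, backward martingale convergence gives
\begin{equation}\label{eq:back}
\bP_N^{(S_N)}\to\bQ\qquad\bQ\text{--a.s.}
\end{equation}
By tail triviality an extremal $\bQ$ is recurrent, or a.s.\ eventually positive, or a.s.\ eventually negative. In the first case \eqref{eq:back} shows that it is a limit point of $\bP_N^\rc$.

\subsection{The contact set}
Let $0=\tau_0<\tau_1<\cdots$ be the zeros of $S$ and let $\tau$ be their set. We call $(g,d)$ a \emph{gap} if $g<d$ are consecutive zeros, or if $g$ is the last zero and $d=\infty$. A pair $(g,d)$ \emph{covers} $m$ if $g<m\le d$. It is classical \cite[Ch.~XII]{Fel} that
\[
K(n):=\bP(\tau_1=n)\sim c_Kn^{-3/2},\qquad \oK(n):=\bP(S_1,\dots,S_n>0)\sim c_Kn^{-1/2}.
\]
Set $\kappa(g,d):=K(d-g)/2$, $\kappa(g,\infty):=1$ and $w_d:=\exp(\go_d^{(0)})$. The total weight of a finite gap is
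\begin{equation}\label{eq:M}
M(g,d)=\kappa(g,d)\,w_d\,\big(1+e^{\Sigma_d-\Sigma_g}\big)\qquad\text{if }d-g\ge2,
\end{equation}
the two terms corresponding to the two signs. If $d-g=1$, the weight $M(g,d)$ is the right side of \eqref{eq:M} times a number in $[e^{\zeta_d},2e^{\zeta_d}]$.

Let $Z_{g,d}$ be the partition function of the paths from $(g,0)$ to $(d,0)$, with $Z_{g,g}=1$. For a Gibbs measure $\bQ$ put $u(n):=H(n,0)$. Then
\begin{equation}\label{eq:gap}
\bQ(g,d\in\tau)=Z_gZ_{g,d}\,u(d),\qquad \bQ\big((g,d)\text{ is a gap}\big)=Z_gM(g,d)\,u(d).
\end{equation}
Given that $(g,d)$ is a finite gap, $|S|$ on $[g,d]$ is distributed as the modulus of an excursion of length $d-g$ of the unperturbed walk.

\subsection{The last excursion}
For $x\ge0$ and $y\ge1$ let
\[
q_n(x,y):=\bP(x+S_k>0\text{ for }1\le k\le n,\ x+S_n=y).
\]
The ballot theorem and the local limit theorem give
\begin{equation}\label{eq:ballot}
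q_n(0,y)=\frac yn\,\bP(S_n=y)\le C\,y\,n^{-3/2}.
\end{equation}
Let $\varphi(\lambda):=1-2p+2p\cosh\lambda$. For $v\in(0,1)$ let $\lambda$ solve $\varphi'(\lambda)=v\varphi(\lambda)$, and set $z_v:=1/\varphi(\lambda)$ and
\[
\psi_v(n,0):=z_v^n,\qquad \psi_v(n,x):=z_v^{n-1}\frac{\sinh(\lambda x)}{p\sinh\lambda}\quad(1\le x\le n).
\]
We extend these definitions to $v=0,1$ by continuity. Thus $z_0=1$, $z_1=0$, and for $x\ge1$ we have $\psi_0(n,x)=x/p$ and $\psi_1(n,x)=p^{-n}\ind_{\{x=n\}}$.

\begin{lemma}\label{lem:ratio}
If $1\le y_N\le N$ and $y_N/N\to v$, possibly along a subsequence, then $q_{N-n}(x,y_N)/q_N(0,y_N)\to\psi_v(n,x)$ for $0\le x\le n$.
\end{lemma}

\begin{proof}
For $x=0$ we must show, by \eqref{eq:ballot}, that $\bP(S_{N-n}=y_N)/\bP(S_N=y_N)\to z_v^n$. If $v<1$, tilt the steps exponentially to have mean $y_N/N$ and apply the local limit theorem, which is uniform over bounded tilts. If $v=1$ and $n\ge1$, the ratio multiplied by $(1-2p)^n$ equals $\bP(S_1=\dots=S_n=0\,|\,S_N=y_N)$. This is at most $1-y_N/N$ by exchangeability.

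Decomposing on the first step gives $q_{k+1}(0,y)=p\,q_k(1,y)$ and, for $x\ge1$,
\[
q_{k+1}(x,y)=p\,q_k(x+1,y)+(1-2p)\,q_k(x,y)+p\,\ind_{\{x\ge2\}}q_k(x-1,y).
\]
The same relations hold with $\psi_v(n,\cdot)$ in place of $q_{k+1}(\cdot,y)$ and $\psi_v(n+1,\cdot)$ in place of $q_k(\cdot,y)$. The lemma follows by induction on $x$.
\end{proof}

Let $\bP_v^\uparrow$ be the law with density $\ind_{\{S_1,\dots,S_n>0\}}\psi_v(n,S_n)$ with respect to $\bP$ on $\cF_n$. For $0<v<1$ it is the tilted walk of drift $v$ conditioned to stay positive, and for $v=1$ it is the path $S_n=n$. For $v=0$ it is the transient conditioned walk of \cite{BD}. Its density is at most $n/p$, so Hoeffding's inequality shows that it has zero speed. In all cases $S_n/n\to v$ a.s.

Set $G^\gs(v):=\sum_{g\ge0}a^\gs(g)z_v^g$. When this is finite, define $\bQ^{\gs,v}$ like $\bQ^\gs$, choosing $g$ with probability $a^\gs(g)z_v^g/G^\gs(v)$ and using $\bP_v^\uparrow$ for the last excursion. Thus $\bQ^{\gs,0}=\bQ^\gs$.

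\begin{proposition}\label{pr:trans}
The extremal Gibbs measures that are not recurrent are exactly the laws $\bQ^{\gs,v}$ with $\gs=\pm$, $v\in[0,1]$ and $G^\gs(v)<\infty$.
\end{proposition}

\begin{proof}
By symmetry we consider only eventually positive paths. For $s=(s_0,\dots,s_n)$ with $s_n\ge0$, let $B_s$ be the event that $S$ starts with $s$ and is strictly positive after time $n$. We write $B_0$ when $n=0$. The probabilities of these events determine any law on eventually positive paths, and by construction
\begin{equation}\label{eq:Bs}
\bQ^{+,v}(B_s)=W_n(s)\,\psi_v(n,s_n)/G^+(v).
\end{equation}

Let $\bQ$ be extremal and eventually positive. Almost surely, for all large $N$,
\[
\bQ(B_s|\cT_N)=\bQ(B_0|\cT_N)\,W_n(s)\,\frac{q_{N-n}(s_n,S_N)}{q_N(0,S_N)} .
\]
Fix a path along which all these conditional probabilities converge to the unconditional ones, and a subsequence along which $S_N/N$ has a limit $v$. Lemma~\ref{lem:ratio} gives $\bQ(B_s)=\bQ(B_0)W_n(s)\psi_v(n,s_n)$. Summing over all $s$ that end at zero yields $1=\bQ(B_0)G^+(v)$. Hence $G^+(v)<\infty$ and $\bQ=\bQ^{+,v}$.

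Conversely, suppose $G^+(v)<\infty$. Up to a $\bQ^{+,v}$--null set, the event that $S$ starts with $s$ is the disjoint union of the $B_{s'}$, over the continuations $s'$ of $s$ that end at zero, and of $B_s$ if $s_n>0$. So \eqref{eq:Bs} implies \eqref{eq:dlr}. Almost every extremal component of $\bQ^{+,v}$ is eventually positive with speed $v$, hence equals $\bQ^{+,v}$ by the first part.
\end{proof}

\subsection{Zero speed}
\begin{lemma}\label{lem:speed}
Let $\bQ$ be a recurrent Gibbs measure, one of the laws $\bQ^\pm$, or a limit point of one of the sequences in Theorem~\ref{th:two}(2). Then $\bQ\in\cG$ and, with $C$ depending only on $p$,
\begin{equation}\label{eq:speed}
\bQ(|S_n|\ge\eps n)\le Cn^{5/2}e^{-\eps^2n/2}\qquad(n\in\N,\ \eps>0).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the gap $(g,d)$ with $g<n<d$. If $d<\infty$, the conditional probability of $|S_n|\ge\eps n$ is
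\[
\frac2{K(d-g)}\sum_{\eps n\le x\le n}q_{n-g}(0,x)\,q_{d-n}(0,x)\le Cn\Big(\frac{d-g}{d-n}\Big)^{3/2}\bP(S_{n-g}\ge\eps n),
\]
by \eqref{eq:ballot}. Since $(d-g)/(d-n)\le n+1$, Hoeffding's inequality gives the required bound. Within the last excursion of $\bQ^\pm$ the conditional probability is at most $(n/p)e^{-\eps^2n/2}$.

Under $\bP_N^{(y)}$ the first bound applies to the excursions completed by time $N$. Fix $\delta_N\to0$. By Lemma~\ref{lem:ratio}, the modulus of an incomplete excursion starting at a fixed $g$ converges in law to $\bP_0^\uparrow$, uniformly in $0<|y|\le\delta_NN$. So \eqref{eq:speed} holds for the limit points of any mixtures of the $\bP_N^{(y)}$ under which $S_N/N\to0$ in probability. This covers $\bP_N^\pm$ and $\bP_N^\rf$, because conditioning on the last zero gives $\bP_N^\pm(|S_N|\ge\eps N)\le e^{-\eps^2N/2}/\oK(N)$.

Limit points satisfy \eqref{eq:dlr}, which for each $n$ is a closed linear condition on the $\cF_n$--marginal. Finally, \eqref{eq:speed} and the Borel--Cantelli lemma give $S_n/n\to0$.
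\end{proof}

We have now proved all of Theorem~\ref{th:two} except the bound on the number of phases. Indeed $\cG$ is nonempty, and its elements are mixtures of phases. Every phase has $u(d)>0$ for arbitrarily large $d$, and every finite path can be continued to reach zero at such a time, which gives irreducibility.

\section{An exchange inequality}\label{sec:ineq}

In this section $a,a'$ are nonnegative functions on $\N\cup\{0\}$, and $b,b'$ are nonnegative functions on $\N\cup\{\infty\}$ with $\sum_d\kappa(0,d)(b+b')(d)<\infty$. For $m\in\N$ and $D\subset\N$ we set
\begin{gather*}
\Phi_m(a,b):=\sum_{g<m\le d}a(g)\kappa(g,d)b(d),\qquad \Psi_m(a):=\sum_{g<m}a(g)\oK(m-g),\\
\cE_D(a,b):=\sum_{(g,d)\text{ covering a point of }D}a(g)\kappa(g,d)b(d).
\end{gather*}

\begin{lemma}\label{lem:key}
There is $C=C(p)$ such that, for all $n$ and $D$,
\begin{equation}\label{eq:key}
\frac1n\sum_{m\in D,\,m\le n}\sqrt{\Phi_m(a,b)\,\Phi_m(a',b')}\le C\sqrt{\cE_D(a,b')\,\cE_D(a',b)}.
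\end{equation}
If $a(0)>0$, we also have
\begin{equation}\label{eq:key2}
\frac1n\sum_{m\le n}\sqrt{\Phi_m(a,b)\,\frac{\Psi_m(a')}{\Psi_m(a)}}\le C\sqrt{\cE_\N(a',b)}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $D\subset\{1,\dots,n\}$, with equality in the case of \eqref{eq:key2}, and that $a,a'$ vanish on $[n,\infty)$. For $g<n$ and $2n\le d\le\infty$ we have $\kappa(g,d)\asymp\kappa(g,2n)\kappa(0,d)/\kappa(0,2n)$. So we may replace the values of $b$ on $[2n,\infty]$ by the single value $\sum_{d\ge2n}b(d)\kappa(0,d)/\kappa(0,2n)$ at $2n$, and likewise for $b'$. All quantities change by bounded factors. From now on $b,b'$ are supported in $[1,2n]$.

Let $\ell,\ell'$ range over the powers of two in $[1,4n)$. Put
\[
A_\ell(m):=\sum_{m-\ell\le g<m}a(g),\qquad B_\ell(m):=\sum_{m\le d<m+\ell}b(d),
\]
and define $A'_\ell,B'_\ell$ in the same way. Assigning to each pair $(g,d)$ the smallest $\ell\ge d-g$, we get
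\begin{equation}\label{eq:dy}
\Phi_m(a,b)\le C\sum_\ell\ell^{-3/2}A_\ell(m)B_\ell(m).
\end{equation}
In $\sum_{m\in D}A_\ell(m)B'_{\ell'}(m)$, a term $a(g)b'(d)$ appears at most $\ell\wedge\ell'$ times. It appears only if $(g,d)$ covers a point of $D$ and $d-g<\ell+\ell'$. Hence
\begin{equation}\label{eq:cross}
\sum_{m\in D}A_\ell(m)B'_{\ell'}(m)\le C(\ell\wedge\ell')(\ell\vee\ell')^{3/2}\,\cE_D(a,b'),
\end{equation}
and the same holds for the pair $(a',b)$. By \eqref{eq:dy}, subadditivity of the square root and the Cauchy--Schwarz inequality, the sum in \eqref{eq:key} is at most
\begin{multline*}
C\sum_{\ell,\ell'}(\ell\ell')^{-3/4}\Big(\sum_{m\in D}A_\ell B'_{\ell'}\Big)^{1/2}\Big(\sum_{m\in D}A'_{\ell'}B_\ell\Big)^{1/2}\\
\le C\sqrt{\cE_D(a,b')\cE_D(a',b)}\,\sum_{\ell,\ell'}(\ell\wedge\ell')^{1/4}(\ell\vee\ell')^{3/4}.
\end{multline*}
The last sum is $O(n)$, which proves \eqref{eq:key}.

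For \eqref{eq:key2} write $\cE:=\cE_D(a',b)$. We have $\Psi_m(a)\asymp\sum_\ell\ell^{-1/2}A_\ell(m)$ for $m\le n$. Thus \eqref{eq:dy} gives $\Phi_m(a,b)\le C\Psi_m(a)\max_\ell B_\ell(m)/\ell$, and the sum in \eqref{eq:key2} is at most
\[
C\sum_{\ell'}(\ell')^{-1/4}\sum_{m\le n}\max_\ell\sqrt{A'_{\ell'}(m)B_\ell(m)/\ell}\,.
\]
We bound the maximum over $\ell>\ell'$ by a sum. By Cauchy--Schwarz and \eqref{eq:cross}, its contribution is at most $C\sqrt{n\cE}\sum_{\ell,\ell'}(\ell\ell')^{1/4}\le Cn\sqrt\cE$.

For $\ell\le\ell'$ set $f(d):=A'_{2\ell'}(d)b(d)$, so that $\|f\|_1\le C(\ell')^{3/2}\cE$. Then
\[
A'_{\ell'}(m)B_\ell(m)/\ell\le f^*(m):=\sup_{k\ge1}\frac1k\sum_{m\le d<m+k}f(d).
\]
The Hardy--Littlewood inequality $\#\{f^*>t\}\le\|f\|_1/t$ implies $\sum_{m\le n}\sqrt{f^*(m)}\le2\sqrt{n\|f\|_1}$. So this part contributes at most $C\sum_{\ell'}\sqrt{n\ell'\cE}\le Cn\sqrt\cE$.
\end{proof}

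\section{Infinite volume limits}\label{sec:lim}

\subsection{Two phases cannot share a side}
For a phase $\bQ$ define
\[
b_\bQ^+(d):=w_d\,u(d),\qquad b_\bQ^-(d):=w_d\,e^{\Sigma_d}u(d)\qquad(d\in\N).
\]
Put $b_\bQ^\gs(\infty):=1/G^\gs$ if $\bQ=\bQ^\gs$, and $b_\bQ^\gs(\infty):=0$ otherwise. Let
\[
J_\bQ^\gs(g,d):=a^\gs(g)\kappa(g,d)b_\bQ^\gs(d),\qquad \phi_\bQ^\gs(m):=\Phi_m(a^\gs,b_\bQ^\gs).
\]
If $d-g\ge2$, then $J_\bQ^\gs(g,d)$ is the probability that $(g,d)$ is a gap of sign $\gs$, by \eqref{eq:M} and \eqref{eq:gap}. Suppose that $\zeta$ is bounded on $D$. Then, including the gaps of length one,
\begin{equation}\label{eq:J}
J_\bQ^+(g,d)+J_\bQ^-(g,d)\asymp\bQ\big((g,d)\text{ is a gap}\big)\quad\text{if $(g,d)$ covers a point of $D$}.
\end{equation}
Exactly one gap covers $m$, so
\begin{equation}\label{eq:flux}
\phi_\bQ^+(m)+\phi_\bQ^-(m)\asymp1\qquad(m\in D).
\end{equation}

\begin{proposition}\label{pr:excl}
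Let $\bQ\ne\bQ'$ be phases, let $\gs=\pm$, and let $\zeta$ be bounded on $D$. Then
\[
\lim_{n\to\infty}\frac1n\sum_{m\in D,\,m\le n}\sqrt{\phi_\bQ^\gs(m)\,\phi_{\bQ'}^\gs(m)}=0 .
\]
\end{proposition}

\begin{proof}
If one of the phases is $\bQ^{-\gs}$, its function $\phi^\gs(m)$ is bounded on $D$ by a constant times the probability of a zero in $[m,\infty)$, which tends to $0$.

In the other cases we find, for each $L$, functions $a,a'\le a^\gs$, $b\le b_\bQ^\gs$ and $b'\le b_{\bQ'}^\gs$ such that the three quantities
\begin{equation}\label{eq:three}
\begin{gathered}
\limsup_{m\to\infty,\ m\in D}\big(\phi_\bQ^\gs(m)-\Phi_m(a,b)\big),\qquad
\limsup_{m\to\infty,\ m\in D}\big(\phi_{\bQ'}^\gs(m)-\Phi_m(a',b')\big),\\
\cE_D(a,b')\,\cE_D(a',b)
\end{gathered}
\end{equation}
tend to $0$ as $L\to\infty$. By \eqref{eq:key} and \eqref{eq:flux} this proves the proposition.

\smallskip\noindent\emph{Both phases are recurrent.}
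Let $r:=u/(u+u')$. The density of $\bQ$ with respect to $\bQ+\bQ'$ on $\cF_{\tau_j}$ is $r(\tau_j)$. This is a $[0,1]$--valued martingale under $\frac12(\bQ+\bQ')$. As $\bQ\perp\bQ'$, it tends to $1$ under $\bQ$ and to $0$ under $\bQ'$. So, with $A:=\{r>2/3\}$ and $A':=\{r<1/3\}$,
\begin{equation}\label{eq:AA}
\tau\setminus A\text{ is finite $\bQ$--a.s.},\qquad \tau\setminus A'\text{ is finite $\bQ'$--a.s.}
\end{equation}
The expected sum of the squared increments of the martingale is at most $1$. Hence, under both phases, the expected number of gaps with one endpoint in $A$ and the other in $A'$ is finite. Take
\[
a:=a^\gs\ind_{A\cap[L,\infty)},\quad b:=b_\bQ^\gs\ind_A,\quad a':=a^\gs\ind_{A'\cap[L,\infty)},\quad b':=b_{\bQ'}^\gs\ind_{A'}.
\]
By \eqref{eq:J}, $\cE_D(a,b')$ and $\cE_D(a',b)$ are bounded by a constant times the expected number, under $\bQ'$ and $\bQ$ respectively, of such gaps starting in $[L,\infty)$. They are therefore finite and tend to $0$. The first two quantities in \eqref{eq:three} vanish by \eqref{eq:J}, \eqref{eq:AA} and recurrence.

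\smallskip\noindent\emph{$\bQ$ is recurrent and $\bQ'=\bQ^\gs$.}
Take
\[
a:=a^\gs\ind_{[L,\infty)},\quad b:=b_\bQ^\gs\ind_{[L,\infty)},\quad a':=a^\gs\ind_{[0,L)},\quad b':=b_{\bQ'}^\gs\ind_{\{\infty\}},
\]
and let $\eps_L:=\bQ'(\max\tau\ge L)$, which tends to $0$. The first quantity in \eqref{eq:three} vanishes by recurrence, and the second is at most $C\eps_L$. Moreover $\cE_D(a,b')\le\eps_L$. Finally $\cE_D(a',b)\le C$ by \eqref{eq:J}, because only one gap covers~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
It remains to exclude three distinct phases. Let $D$ be the set in \eqref{H}. By \eqref{eq:flux}, for every $m\in D$ each of three given phases has a side $\gs$ with $\phi^\gs(m)\ge c$, and two of them have the same side. As $D$ has positive upper density, this contradicts Proposition~\ref{pr:excl}, summed over the three pairs and the two sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lim}]
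Let $D$ be the set in \eqref{Hp}. For finite $d$ we have $J^-_\bQ(g,d)=e^{\Sigma_d-\Sigma_g}J^+_\bQ(g,d)$. So every recurrent phase satisfies $\phi^-\le C\phi^+$ on $D$, and hence $\phi^+\ge c$ on $D$. If $\bQ^+$ exists, it satisfies $\phi^+(m)\ge J^+(0,\infty)=1/G^+$ for all $m$. By Proposition~\ref{pr:excl} there is at most one phase other than $\bQ^-$.

Furthermore \eqref{Hp} implies $\sup_n\Sigma_n<\infty$, so $G^-<\infty$ implies $G^+<\infty$. The three cases now follow from Theorem~\ref{th:two}. If $\Sigma\equiv0$, the free and constrained measures are invariant under $S\mapsto-S$. In case (3) the only element of $\cG$ with this symmetry is $\frac12(\bQ^++\bQ^-)$.
\end{proof}

\begin{rem}\label{rem:three}\rm
Take $\go^{(\pm1)}\equiv0$ and $w_n=4^{-n}$, and choose $\widetilde\go^{(0)}$ so that $M(n-1,n)=1/2$. Then $\sum_dM(g,d)\le9/16$, so $G^+=G^-<\infty$ and $\bQ^\pm$ are phases. From $Z_N\le Z_{N-1}/2+4^{-N}G^+$ we get $2^NZ_N\le1+G^+$. Hence $\bP_N^\rc(S_1=\dots=S_N=0)\ge1/(1+G^+)$, and every limit point of $\bP_N^\rc$ has a recurrent component. There are thus at least three phases, and \eqref{H} cannot be dropped.
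\end{rem}

\subsection{Plus and minus boundary conditions}
We say that a sequence converges \emph{in density} if it converges along a set of density one. For a bounded sequence this is equivalent to the Ces\`aro means of its distance from the limit tending to zero.

\begin{proof}[Proof of Theorem~\ref{th:pm}]
If there is only one phase, Theorem~\ref{th:two} gives the result. Suppose there are two, $\bQ$ and $\bQ'$. The charges are bounded, so we can take $D=\N$.

\smallskip\noindent\emph{Step 1: the phases are ordered.}
(Orderings of this kind are familiar for planar directed polymers, see \cite{JRS}.) Let $(S,S')$ have law $\bQ\otimes\bQ'$. Let $E_\gs$ be the event that $\sign(S_m)=\gs$ and $\sign(S'_m)=-\gs$ for infinitely many $m$. It is a tail event in each path separately, so by Fubini's theorem it has probability $0$ or $1$. We claim that one of $E_+$, $E_-$ is null. This is clear if one of the phases is transient, so assume both are recurrent.

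Call $(g,d)$ and $(g',d')$ \emph{interlaced} if $g<g'<d<d'$ or $g'<g<d'<d$. Then $(d-g)(d'-g')\ge(d'-g)(d-g')$, whence
\[
\kappa(g,d)\kappa(g',d')\le C\kappa(g,d')\kappa(g',d).
\]
Use the functions $a,b,a',b'$ from the recurrent case of Proposition~\ref{pr:excl}, with $L=0$. Consider the interlaced pairs of gaps of sign $\gs$, one of $S$ with endpoints in $A$ and one of $S'$ with endpoints in $A'$. Their expected number is at most $C\cE_\N(a,b')\cE_\N(a',b)<\infty$. By \eqref{eq:AA}, the two paths a.s.\ have finitely many interlaced gaps of equal sign, and finitely many common zeros.

Replace each nonflat excursion by the half circle with the same endpoints on the same side. This turns $S,S'$ into continuous functions $\gamma,\gamma'$ on $[0,\infty)$. Two distinct half circles on the same side meet off the axis only if they are interlaced. So $\gamma-\gamma'$ eventually has constant sign, $E_+\cap E_-$ is null, and the claim follows.

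Label the phases so that $E_-$ is null, and put $\oQ:=\bQ$, $\uQ:=\bQ'$. For bounded charges, $\phi_\bQ^\gs(m)\asymp\bQ(\sign(S_m)\in\{\gs,0\})$. By Proposition~\ref{pr:excl}, the probability that $\sign(S_m)\sign(S_m')=-1$ tends to $1$ in density. Since $E_-$ is null,
\begin{equation}\label{eq:order}
\oQ(\sign(S_m)=+1)\to1,\qquad\uQ(\sign(S_m)=-1)\to1\qquad\text{in density}.
\end{equation}

\smallskip\noindent\emph{Step 2: $\bP_m^+\to\oQ$ in density.}
Under $\bP_m^+$ the last zero $g_m$ before $m$ equals $g$ with probability $Z_g\oK(m-g)/\Psi_m(a^+)$. Given $g_m=g$, the path up to $g$ has law $\bP_g^\rc$.

Suppose first that $G^+<\infty$. Then $\oQ=\bQ^+$ by \eqref{eq:order}. We have
\[
\frac1n\sum_{m\le n}\ \sum_{L\le g<m}Z_g\frac{\oK(m-g)}{\oK(m)}\le C\sum_{g\ge L}Z_g ,
\]
and $\oK(m-g)/\oK(m)\to1$ for fixed $g$. So along a set of density one $\Psi_m(a^+)\sim G^+\oK(m)$ and $g_m$ is tight. Every limit point along this set is an eventually positive element of $\cG$, hence equals $\bQ^+$.

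Suppose now that $G^+=\infty$, so that $\oQ$ is recurrent. We metrize convergence by $\varrho:=\sum_{k\ge1}2^{-k}\varrho_k$, where $\varrho_k$ is the total variation distance on $\cF_k$. Fix $\eps>0$ and let $A:=\{g:\varrho(\bP_g^\rc,\oQ)\le\eps\}$. By \eqref{eq:back}, $\tau\setminus A$ is finite $\oQ$--a.s. Set
\[
a':=a^+\ind_{[L,\infty)\setminus A},\qquad b(d):=b_{\oQ}^+(d)\,\oQ\big(\tau\cap[d,\infty)\subset A\,\big|\,d\in\tau\big).
\]
By the Markov property and \eqref{eq:J}, $\cE_\N(a',b)$ is at most a constant times the probability that the last point of $\tau\setminus A$ lies in $[L,\infty)$. This tends to $0$ as $L\to\infty$. Also,
\[
\Phi_m(a^+,b)\ge\oQ\big(\sign(S_m)=+1,\ \tau\cap[m,\infty)\subset A\big),
\]
and the right side tends to $1$ in density. Since $\Psi_m(a')/\Psi_m(a^+)=\bP_m^+(g_m\in[L,\infty)\setminus A)$, inequality \eqref{eq:key2} gives
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\sum_{m\le n}\bP_m^+\big(g_m\in[L,\infty)\setminus A\big)=0 .
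\]
For $m\ge2L$ we have $\bP_m^+(g_m<L)\le C\sum_{g<L}Z_g/\sum_{g<m}Z_g$, which tends to $0$. By convexity,
\[
\varrho(\bP_m^+,\oQ)\le\eps+2^{-L}+\bP_m^+\big(g_m\notin A\cap[L,\infty)\big).
\]
Step 2 follows on letting $L\to\infty$ and $\eps\to0$. By symmetry $\bP_m^-\to\uQ$ in density.

\smallskip\noindent\emph{Step 3: the free measure.}
As the charges are bounded, $\bP_{m+1}^\pm\ge c\,\bP_m^\rf(S_m=0)\,\bP_m^\rc$ on $\cF_m$. No probability is dominated by multiples of both $\oQ$ and $\uQ$, so Step 2 forces $\bP_m^\rf(S_m=0)\to0$ in density. This gives the statement on $\bP_N^\rf$. Finally, the weights of $\{S_m>0\}$ and $\{S_m<0\}$ are $\Psi_m(a^+)$ and $e^{\Sigma_m}\Psi_m(a^-)$. If $G^\pm<\infty$, then $\Psi_m(a^\pm)\sim G^\pm\oK(m)$ in density, which gives the formula for $r_N$.
\end{proof}

\section{Ergodic charges}\label{sec:erg}

We prove Theorem~\ref{th:erg}, in the setting of \S\ref{sec:introerg}. The quantities $M(g,d)$, $Z_{g,d}$ and $\Sigma_d-\Sigma_g$ now make sense for all integers $g<d$. If $h>0$, then $\sup_{g<m\le d}(\Sigma_d-\Sigma_g)$, with $g\in\Z$, is a finite stationary sequence. Hence \eqref{Hp} holds a.s.\ if $h>0$, and also if $\Sigma$ is bounded.

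\subsection{The localized regime}
Let $\tf>0$. Then $G^+=G^-=\infty$, so all phases are recurrent. Fix $m$. Kingman's theorem, applied in both directions, and the bound $Z_{g,d}\ge Z_{g,m}Z_{m,d}$ give $\log Z_{g,d}\ge(\tf-o(1))(d-g)$ over the pairs covering $m$, as $d-g\to\infty$. Since $h\ge0$, we also have $\log M(g,d)\le o(d-g)$. Therefore
\[
R_m(\ell):=\sum_{g<m\le d,\ d-g>\ell}\frac{M(g,d)}{Z_{g,d}}\longrightarrow0\qquad\text{a.s.\ as }\ell\to\infty.
\]
For large constants $\ell$ and $C_0$, the set
\[
D:=\{m\in\N:\ R_m(\ell)\le1/2,\ |\go_j|\le C_0\text{ for }|j-m|\le\ell\}
\]
has a.s.\ positive density. By \eqref{eq:gap}, the probability of a gap $(g,d)$ is at most $M(g,d)/Z_{g,d}$. So under every phase, each $m\in D$ is covered by a gap of length at most $\ell$ with probability at least $1/2$. This gives positive recurrence. It also gives $\phi^+\ge c$ on $D$, so Proposition~\ref{pr:excl} leaves only one phase. Part (1) is proved.

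\subsection{Zero free energy}
Let
\[
Y_n(x):=\sum_{x\le i\le j\le x+n}w_iZ_{i,j}.
\]
The next lemma is a version of the rare stretch argument of \cite{BG,GTsm}.

\begin{lemma}\label{lem:rare}
If $\tf=0$, then $\bbP(Y_n(0)\ge tn^{3/2})\le Ct^{-2/3}$ for all $n\in\N$ and $t>0$, with $C=C(p)$.
\end{lemma}

\begin{proof}
Call $x$ good if $Y_n(x)\ge tn^{3/2}$, and suppose this has probability $\rho>0$. Let $x_0:=0$ and let $x_k$ be the first good point not smaller than $x_{k-1}+n+2$. Every good point $x\ge0$ lies in some $[x_k,x_k+n+1]$, so $\limsup_kx_k/k\le(n+2)/\rho$ a.s.

Put $N:=x_k+n+2$. Restrict $Z_N$ to the paths that have a zero in each block $[x_i,x_i+n]$, $1\le i\le k$, and that join $0$, the successive blocks and $N$ by single positive excursions. The inequality of arithmetic and geometric means gives, for large $k$,
\[
Z_N\ge c_nw_N\prod_{i=1}^k\frac{c\,t\,n^{3/2}}{(x_i-x_{i-1}+n)^{3/2}}\ge c_nw_N\big(c\,t\,(\rho/5)^{3/2}\big)^k ,
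\]
where $c_n>0$ and $c=c(p)$. Since $N=O(k)$, $\log w_N=o(N)$ and $\tf=0$, we must have $c\,t(\rho/5)^{3/2}\le1$.
\end{proof}

Let $\tf=0$ and let $\bQ$ be a phase. For $0\le x\le i<j\le x+n$ with $j-i\ge2$, \eqref{eq:gap} gives
\[
w_iw_j\,\bQ(i,j\in\tau)=w_iZ_{i,j}\,\frac{J_\bQ^+(i,j)}{\kappa(i,j)}\le C\sqrt n\;w_iZ_{i,j}\;(j-i)J_\bQ^+(i,j).
\]
Gaps are disjoint, so $\sum(j-i)J_\bQ^+(i,j)\le n$, the sum being over these pairs. By Cauchy--Schwarz,
\[
\sum\sqrt{w_iw_j}\,\bQ(i,j\in\tau)\le\sum\sqrt{w_iw_j\,\bQ(i,j\in\tau)}\le C\big(n^{3/2}Y_n(x)\big)^{1/2}.
\]
Let $\nu_x$ be the number of zeros $i\in[x,x+n]$ with $w_i\ge\delta$. They form at least $(\nu_x-2)_+^2/2$ pairs with $j-i\ge2$. So if $Y_n(x)\le tn^{3/2}$, the $\bQ$--mean of $\nu_x$ is at most $2+C\delta^{-1/2}t^{1/4}n^{3/4}$. Averaging over $x$, the ergodic theorem and Lemma~\ref{lem:rare} give
\[
\limsup_{N\to\infty}\frac1N\sum_{i\le N}\bQ(S_i=0)\le\bbP(w_1<\delta)+Ct^{-2/3}+\frac2n+\frac{C\,t^{1/4}}{\delta^{1/2}n^{1/4}} .
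\]
Letting $n\to\infty$, and then $t\to\infty$ and $\delta\to0$ along sequences, we see that recurrent phases are null recurrent.

If $h>0$, then $G^-\ge\sum_n\kappa(0,n)w_ne^{-\Sigma_n}=\infty$. So the rest of part (2) follows from Theorem~\ref{th:lim}.

If $\tf=h=0$, superadditivity and \eqref{eq:M} give, for $n\ge2$,
\[
0\ge\bbE\log Z_n\ge\log\kappa(0,n)+\bbE\go_1^{(0)}+\bbE(\Sigma_n)_+ .
\]
Thus $\bbE|\Sigma_n|=2\,\bbE(\Sigma_n)_+\le3\log n+O(1)$. A nondegenerate centered random walk has $\bbE|\Sigma_n|\ge c\sqrt n$, by the Marcinkiewicz--Zygmund inequality. This proves the final assertion of Theorem~\ref{th:erg}.

\subsection{The strictly delocalized regime}
Let the charges be bounded and strictly delocalized. If $\Sigma$ is unbounded, a single negative excursion shows that $h\ge\eps$. So \eqref{Hp} holds in either case, and by Theorem~\ref{th:lim} it suffices to prove that $G^+<\infty$.

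For a piece of path between two zeros, let $V$ be its number of gaps, plus its number of negative bonds in case $\Sigma$ is unbounded. The change of charges in \S\ref{sec:introerg} adds $\eps V$ to the energy of the piece. The original energy is at most $BV$, for some $B=B(\go)\ge1$.

Let $Y_n^\eps$ be $Y_n(0)$ for the changed charges, and let $n$ run over the powers of two. By Lemma~\ref{lem:rare} and the Borel--Cantelli lemma, a.s.\ $Y_n^\eps\le n^{3/2}(\log n)^3$ for large $n$. The pieces with a given starting point and a given number of gaps have total $\bP$--probability at most one. Splitting according to whether $V>(\log n)/(4B)$, we get
\[
Y_n(0)\le n^{-\eps/(4B)}Y_n^\eps+Cn^{5/4}\log n\le n^{3/2-2\gamma}
\]
for some $\gamma\in(0,1/8)$ and all large $n$.

Let $G_n:=\sum_{j\le n}Z_j$. As in \cite{AZ}, we isolate a long gap. The paths in $G_n-G_{n/2}$ with $V\ge n^\gamma/2$ contribute at most $Ce^{-\eps n^\gamma/2}Y_n^\eps\le1/n$. Every other path has a gap $(g,d)$ longer than $n^{1-\gamma}$. If $\Sigma$ is unbounded this gap is positive, because $V<n^{1-\gamma}$. In both cases its weight is at most $Cn^{-3(1-\gamma)/2}w_d$. Summing over what precedes and what follows it,
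\[
G_n-G_{n/2}\le\frac1n+C\,G_n\,n^{-3(1-\gamma)/2}\,Y_n(0)\le\frac1n+Cn^{-\gamma/2}G_n .
\]
Both $1/n$ and $n^{-\gamma/2}$ are summable over the powers of two, so $G_n$ is bounded. This completes the proof of Theorem~\ref{th:erg}.\qed

\section{Non uniqueness of the recurrent phase}\label{sec:ex}

We obtain the charges of Theorem~\ref{th:ex} as a limit of periodic ones. Each stage adds sparse attractive bonds that can, in effect, be entered and left from only one side.

Take $\go^{(+1)}\equiv0$ and $\go_n^{(-1)}=\xi_n-\xi_{n-1}$, so that $\Sigma_d-\Sigma_g=\xi_d-\xi_g$. By the choice of $\widetilde\go^{(0)}$, the weights $f_n:=M(n-1,n)$ can be any positive numbers. We describe the charges by the \emph{environment} $\eta_n:=(\xi_n,\log w_n,\log f_n)$, $n\in\Z$, and we set
\[
U^+(i):=\sum_{j\ge i}Z_{i,j},\qquad U^-(i):=\sum_{j\ge i}Z_{i,j}e^{-\xi_j},\qquad
\Delta^\pm(i):=\log\frac{U^\pm(i+1)}{U^\pm(i)} .
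\]
Then $G^+=U^+(0)$ and $G^-=e^{\xi_0}U^-(0)$. When these are finite,
\begin{equation}\label{eq:first}
\bQ^\pm(S_1=0)=f_1\exp\big(\Delta^\pm(0)\big).
\end{equation}
Call $\eta$ \emph{admissible} if it is periodic and $U^+$ is finite. For periodic charges, summability of $Z_n$ implies $Z_n=O(n^{-3/2})$, by the sharp estimates of \cite{CGZ1}, restated in \cite[Th.~1.2]{CGZ}. So an admissible environment satisfies
\begin{equation}\label{eq:per}
Z_{i,j}\le C(1+j-i)^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\eta$ be admissible and $T$--periodic, and let $\gs=\pm$, $\eps\in(0,1/2)$, $R\in\N$. There are a multiple $L\ge1/\eps$ of $T$ and an admissible $L$--periodic $\eta'$ such that the mean of $|\eta'-\eta|$ over a period is at most $\eps$ and, whenever $\dist(i,L\Z)\ge\eps L$:
\begin{itemize}
\item[(a)] $\eta'=\eta$ on $[i-R,i+R]$;
\item[(b)] $|\Delta_{\eta'}^\pm(i)-\Delta_\eta^\pm(i)|\le\eps$;
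\item[(c)] $U_{\eta'}^\gs(i)\ge\frac65U_\eta^\gs(i)$ and $U_{\eta'}^{-\gs}(i)\ge(1-\eps)U_\eta^{-\gs}(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\xi$ by $-\xi$ and $f_n$ by $f_ne^{\xi_{n-1}-\xi_n}$ turns $U^\pm$ into $e^{\xi}U^\mp$. So it suffices to treat $\gs=+$. We use a parameter $\ell$, and $o(1)$ refers to the limit $L\to\infty$ followed by $\ell\to\infty$. Constants may depend on $\eta$.

The \emph{windows} are the sites within distance $\ell$ of $L\Z$. Multiply $w_j$ and $f_j$ by $\ell^{-2}$ in the windows. Then, for each $t\in L\Z$, reset
\[
\xi'_t:=-\log\ell,\qquad\xi'_{t+1}:=\log\ell,\qquad f'_{t+1}:=\frac1{2w'_tK(L)} .
\]
This defines $\eta'$. The mean of $|\eta'-\eta|$ is $O(\ell\log L/L)$, and (a) holds for large $L$. We call the gaps $(t,t+1)$, $t\in L\Z$, \emph{special}. Let $\widehat Z$ and $\widehat U^\pm$ be the quantities of $\eta'$ restricted to paths without special gaps.

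Every gap $(g,d)$ that is not special satisfies
\[
M'(g,d)\le M(g,d)\,\frac{w'_d}{w_d}\,\exp\big((\xi'_d-\xi_d)_++(\xi_g-\xi'_g)_+\big).
\]
Let $\beta_x:=C/\ell\le1$ in the windows and $\beta_x:=1$ elsewhere. Consider a path from $(i,0)$ to $(j,0)$, with $i\notin L\Z$ and no special gaps. Its new weight is at most its old weight times the product of $\beta_x$ over its zeros $x\in(i,j]$. This remains true if the weights include the final factors $e^{-\xi'_j}$ and $e^{-\xi_j}$. Without these factors, and if $j\in L\Z$, we may replace $\beta_j$ by $w'_j/w_j$. Note also that
\begin{equation}\label{eq:beta}
\sum_x\beta_x(1+|x-t|)^{-3/2}\le C\ell^{-1/2}\qquad(t\in L\Z).
\end{equation}

We claim that, uniformly in $i$ with $\dist(i,L\Z)\ge\eps L/2$ and in $t\in L\Z$,
\begin{gather}
\widehat U^+(1)=1+o(1),\qquad\widehat U^-(1)=o(1),\qquad\widehat U^\pm(i)=U_\eta^\pm(i)+o(1),\label{eq:e1}\\
\widehat Z_{1,t}=\tfrac12w'_tK(t)\big(1+o(1)\big)\qquad(t>0),\label{eq:e2}\\
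\widehat Z_{i,t}=\tfrac12w'_tK(t-i)\big(U_\eta^+(i)+o(1)\big)\qquad(t>i).\label{eq:e3}
\end{gather}
In $\widehat U^+(1)$ and $\widehat U^-(1)$ the terms $j=1$ equal $1$ and $1/\ell$. The other terms add up to $O(\ell^{-1/2})$ by \eqref{eq:per} and \eqref{eq:beta}. The terms of $\widehat U^\pm(i)$ are bounded by those of $U_\eta^\pm(i)$ and agree with them for $j\le i+\sqrt L$. This proves \eqref{eq:e1}.

In \eqref{eq:e2} the single gap $(1,t)$ has weight $\frac12w'_tK(t-1)(1+\ell^{-2})$. The paths with an intermediate zero contribute at most
\[
Cw'_t\sum_{1<x<t}x^{-3/2}\beta_x(t-x)^{-3/2}\le Cw'_t\,t^{-3/2}\ell^{-1/2}.
\]
In \eqref{eq:e3}, the paths whose last zero before $t$ is at most $i+\sqrt L$ contribute
\[
\tfrac12w'_t\sum_{i\le x\le i+\sqrt L}Z_{i,x}K(t-x)\big(1+e^{-\xi_x}/\ell\big),
\]
which gives the main term. By the same convolution bound, the others contribute at most $Cw'_t(t-i)^{-3/2}(L^{-1/4}+\ell^{-1/2})$. The claim is proved.

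By \eqref{eq:e2}, $\sum_{t>0}\widehat Z_{1,t}f'_{t+1}=\vartheta+o(1)$, where $\vartheta:=\frac14\sum_{j\ge1}j^{-3/2}<1$. Expanding in the number of special gaps and using periodicity, we get
\[
U_{\eta'}^+(1)=(1-\vartheta)^{-1}+o(1),\qquad U_{\eta'}^-(1)=o(1).
\]
Since $U^+(1)\ge Z_{1,j}U^+(j)$ for $j\ge1$ in any environment, $\eta'$ is admissible. Decomposing on the first special gap gives
\[
U_{\eta'}^\pm(i)=\widehat U^\pm(i)+U_{\eta'}^\pm(1)\sum_{t>i}\widehat Z_{i,t}f'_{t+1}.
\]
With \eqref{eq:e1} and \eqref{eq:e3} we obtain $U_{\eta'}^-(i)=U_\eta^-(i)+o(1)$ and
\[
U_{\eta'}^+(i)=\big(1+\Gamma(i/L)\big)U_\eta^+(i)+o(1),\qquad
\Gamma(x):=\frac1{4(1-\vartheta)}\sum_{j\in\Z,\ j>x}(j-x)^{-3/2}.
\]
We have $\Gamma\ge1/4$, and $\Gamma$ is uniformly continuous on $\{x:\dist(x,\Z)\ge\eps/2\}$. The functions $U_\eta^\pm$ are positive and periodic. So (b) and (c) hold if $\ell$, and then $L$, are large enough.
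\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $\eta^0$ be given by $\xi_n=(-1)^n$ and $w_n=f_n=\delta$. For small $\delta$ it is admissible, with $U^+=1+O(\delta)$ and $U^-=e^{-\xi}+O(\delta)$. Hence $|\Delta^+-\Delta^-|\ge1$ everywhere.

Construct $\eta^k$ from $\eta^{k-1}$ by Lemma~\ref{lem:step}, with alternating signs and $\eps_k:=2^{-k-2}$, so that its period $L_k$ is a multiple of $L_{k-1}$. Choose $R_k>R_{k-1}$ so large that the terms with $j\le i+R_k$ make up at least half of $U_{\eta^{k-1}}^\pm(i)$, for all $i$.

Let $X$ be Haar distributed on the inverse limit of the groups $\Z/L_k\Z$. Translation by $1$ is ergodic on this group. Call stage $k$ \emph{good} if $\dist(X,L_k\Z)\ge\eps_kL_k$, which has probability at least $1-3\eps_k$. Almost surely all but finitely many stages are good, and with probability at least $1/4$ all of them are.

The sequences $\eta^k_{X+\cdot}$ converge coordinatewise in $L^1$. By (a), they are a.s.\ eventually constant on every finite interval. Their limit defines integrable stationary ergodic charges, with $h=0$ and $\bbE|\Sigma_n|\le2\,\bbE|\xi_0|$.

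For all large $k$ the limit agrees with $\eta^{k-1}_{X+\cdot}$ on $[-R_k,R_k]$, so it satisfies $U^\pm(0)\ge\frac12U_{\eta^{k-1}}^\pm(X)$. By (c) the right side tends to infinity. Thus $G^+=G^-=\infty$ a.s., and all phases are recurrent.

Let $\bQ_k^\pm$ be the transient phases of $\eta^k_{X+\cdot}$, and let $\bQ_\infty^\pm$ be their limits along a common subsequence. These limits satisfy \eqref{eq:dlr} for the limit charges. They also satisfy \eqref{eq:speed}, so they belong to $\cG$. If all stages are good, (b) shows that $\Delta_{\eta^k}^\pm(X)$ converge to limits at distance at least $1/2$ from each other. Then $\bQ_\infty^+\ne\bQ_\infty^-$ by \eqref{eq:first}. So there are two recurrent phases with positive probability.

This event has probability zero or one. Indeed, by \eqref{eq:gap}, recurrent Gibbs measures correspond bijectively to the positive solutions of $u(g)=\sum_{d>g}M(g,d)u(d)$, $g\ge0$, up to a scalar. (Given $u$, let the zeros form the Markov chain with kernel $M(g,d)u(d)/u(g)$ and fill in the excursions.) Two non proportional solutions remain non proportional on $\{g\ge1\}$. Hence the existence of two recurrent phases is preserved by the shift, and ergodicity applies.

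Theorem~\ref{th:erg} now gives $\tf=0$ and null recurrence. Both phases are limit points of $\bP_N^\rc$ by Theorem~\ref{th:two}, so this sequence does not converge.
\end{proof}

\end{document}
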